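# The price of an unknown covariance in private mean estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Euclidean error with which the mean of a Gaussian can be estimated under $(\varepsilon,\delta)$-differential privacy when the covariance is unknown. For fixed $\varepsilon$, small $\delta$, and every covariance spectrum $\lambda_1\ge\dots\ge\lambda_d$, the optimal error is

$$\sqrt{\frac{\sum_j\lambda_j}{n}}+\frac1n\sqrt{d\sum_{j>n}\lambda_j},$$

up to logarithmic factors in the sample size. One polynomial-time estimator attains this error without knowing the spectrum. We also obtain the optimal dependence on $\varepsilon$ for all power-law spectra, and the minimax rate in terms of $\operatorname{tr}\Sigma$ and $\operatorname{tr}\Sigma^{1/2}$. This answers a question of Dagan, Jordan, Yang, Zakynthinou and Zhivotovskiy. The estimator shapes its noise with an average of projectors onto the spans of small blocks of the data.

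## 1. Introduction

We observe $n$ independent samples from $N(\mu,\Sigma)$ on $\mathbb R^d$, where $\mu$ and $\Sigma\ne0$ are unrestricted. The goal is to estimate $\mu$ in Euclidean norm.

Write $Y\approx_{\varepsilon,\delta}Y'$ if $\Pr(Y\in E)\le e^\varepsilon\Pr(Y'\in E)+\delta$ for all events $E$, and likewise with $Y$ and $Y'$ exchanged. An estimator is *$(\varepsilon,\delta)$-private* if its outputs satisfy this relation on any two datasets that differ in one sample. Throughout, $0<\varepsilon\le1$ and $0<\delta\le1/2$.

Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $\Sigma$, and put

$$\tau_k=\sum_{j>k}\lambda_j,\qquad S=\operatorname{tr}\Sigma^{1/2},\qquad L=\log(nd/\delta).$$

In particular $\tau_0=\operatorname{tr}\Sigma$. The letters $c,C$ denote positive absolute constants.

### 1.1 Previous results

**Known covariance.** Dagan et al. [8], building on [1], showed that the optimal error is $\tilde\Theta(\sqrt{\tau_0/n}+S/(\varepsilon n))$. They asked for the optimal sample complexity when $\Sigma$ is unknown [8, Question 1].

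**Upper bounds for unknown covariance.** The general bound, obtained by adding spherical noise [18, 8, 13], is

$$\tilde O\Big(\sqrt{\tau_0/n}+\sqrt{d\,\tau_0}/(\varepsilon n)\Big).\tag{1}$$

Dagan et al. improve this for diagonal $\Sigma$. Their bound contains the term $\sum_i\Sigma_{ii}^{1/2}/(\varepsilon n)$, so it gives nothing beyond (1) when $\Sigma$ is rotated to have constant diagonal. The covariance-aware estimators of [2, 3, 10] need $n\gtrsim d/\varepsilon$. Private subspace recovery [16, 17] needs exact low rank or a large eigenvalue gap.

**Lower bounds for unknown covariance.** Gaucher, Linder, Smith, Ullman and Zakynthinou [13] recently proved that dependence on $d$ is unavoidable. For $\delta\lesssim1/n$, they prove error $\Omega(\sqrt{dr}/n)$ when $\Sigma$ is a random projector of rank $r\gtrsim n\log n$. So (1) is tight for that family at constant $\varepsilon$. They also show that the diagonal bound of [8] is tight for one prior on diagonal matrices.

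### 1.2 New results

For a class $\mathcal C$ of covariances, let $R_n(\mathcal C)$ be the infimum of those $\alpha$ for which some $(\varepsilon,\delta)$-private estimator satisfies $\Pr(\|\hat\mu-\mu\|\le\alpha)\ge2/3$ for all $\mu\in\mathbb R^d$ and all $\Sigma\in\mathcal C$. Write $R_n(\lambda)$ when $\mathcal C$ consists of all covariances with spectrum $\lambda$.

**Theorem 1 (upper bound).** Let $n\ge CL^3/\varepsilon$ and $k=\lfloor c\varepsilon n/L^2\rfloor$. There is an $(\varepsilon,\delta)$-private polynomial-time estimator, given only the data and $\varepsilon,\delta$, such that for all $\mu$ and $\Sigma$, with probability at least $0.9$,

$$\|\hat\mu-\mu\|\le C\sqrt{\frac{\tau_0}{n}}+CL\,\frac{S+\sqrt{d\,\tau_k}}{\varepsilon n}.$$

Call $\lambda$ *$\kappa$-regular*, for $\kappa\ge1$, if $\lambda_j\le\kappa\lambda_l$ whenever $\varepsilon n\le j\le l\le\min(2j,4n,d)$. The power law $\lambda_j=j^{-a}$ is $2^a$-regular.

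**Theorem 2 (lower bounds).** Let $\varepsilon n\ge C$.

(a) If $\delta\le(\varepsilon/n)^2$, then every spectrum satisfies
$$R_n(\lambda)\ge c\left(\sqrt{\frac{\tau_0}{n}}+\frac{S+\sqrt{d\,\tau_n}}{\varepsilon n}\right).$$

(b) If $\lambda$ is $\kappa$-regular and $\delta\le c_\kappa(\varepsilon/n)^2$, then also
$$R_n(\lambda)\ge c_\kappa\frac{\sqrt{d\,\tau_K}}{\varepsilon n},\qquad K=\lceil C_\kappa\varepsilon n\rceil .$$
Here $c_\kappa,C_\kappa>0$ depend only on $\kappa$.

**Corollary 3.** Let $n\ge CL^3/\varepsilon$ and $\delta\le c(\varepsilon/n)^2$.

(i) Put $r_\lambda(m)=\sqrt{\tau_0/m}+\sqrt{d\,\tau_m}/m$. For every spectrum,
$$c\,r_\lambda(n)\le R_n(\lambda)\le C\,r_\lambda(\lfloor c\varepsilon n/L^2\rfloor).$$

(ii) Let $\mathcal C=\{\Sigma:\operatorname{tr}\Sigma\le V,\ \operatorname{tr}\Sigma^{1/2}\le S_0\}$, where $0<V\le S_0^2\le dV$. Then $R_n(\mathcal C)$ lies between $c$ and $CL^2$ times
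$$\sqrt{\frac Vn}+\frac{S_0}{\varepsilon n}+\frac{\sqrt d}{\varepsilon n}\min\left\{\sqrt V,\frac{S_0}{\sqrt{\varepsilon n}}\right\}.$$

These results have the following consequences, up to logarithms.

- Given only $\operatorname{tr}\Sigma^{1/2}\le1$, the sample complexity for error $\alpha\le1$ is $\alpha^{-2}+(\alpha\varepsilon)^{-1}+d^{1/3}\alpha^{-2/3}\varepsilon^{-1}$. Bound (1) needs $d^{1/2}/(\alpha\varepsilon)$ samples. At constant $\varepsilon$, the $d^{1/3}$ lower bound also follows from [13] by rescaling.
- For $\lambda_j=j^{-a}$ with $a\ge2$, the optimal error is $n^{-1/2}+(\varepsilon n)^{-1}+\sqrt d\,(\varepsilon n)^{-(a+1)/2}$.
- For exponentially decaying spectra, the known-covariance rate is attained in an arbitrary unknown basis.

**Scope.** Theorem 2 needs a smaller $\delta$ than the lower bounds of [13]. If $\varepsilon\to0$ and the spectrum is not regular, Corollary 3(i) determines the sample size for that individual spectrum only within a factor $L^2/\varepsilon$.

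Regularity cannot simply be dropped from Theorem 2(b). If $\Sigma$ has rank $r$ with $\varepsilon n\ll r\ll n$, its range can be recovered exactly and privately [16], and the error then does not depend on $d$.

### 1.3 Ideas and credit

Cen, Yan and Cho [7] estimate factor models robustly by averaging the projectors onto the *full* spans of small blocks of data. Each block has bounded influence, yet the average retains the spectral structure of $\Sigma$.

We use a further property of full spans: they only grow when a point is added, and by at most one dimension. If each point joins a random block with probability $q$, then one point changes the averaged complementary projector by a factor of at most $1-q$ *in every direction*. This holds on every dataset. The average can therefore define the shape of the privacy noise without ever being released.

Several ingredients come from elsewhere.

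- Shaping noise by an unreleased matrix is due to [2]; see also [3, 10].
- Our averaging step adapts FriendlyCore [18] and propose-test-release [11].
- Subsampling is used for private scalar monotone statistics in [4].
- The comparison between expected projectors and resolvents appears in [9].
- Our lower bounds are tracing arguments in the sense of [5, 12, 6]. We trace with barycentric coordinates, and we show that for regular spectra the error must be nearly isotropic beyond index $C\varepsilon n$.

## 2. Preliminaries

For $k\ge1$, monotonicity of the $\lambda_j$ and Cauchy–Schwarz give

$$\tau_k\le S^2/k,\qquad S\le\sqrt{k\tau_0}+\sqrt{d\,\tau_k}.\tag{2}$$

We use three facts about Gaussian vectors.

**(F1)** Let $\xi=\sum_jw_jg_j^2$, where the $g_j$ are independent standard normals, $w_j\ge0$ and $\sum_j w_j=1$. Then
$$\Pr(\xi\le\eta)\le\sqrt{e\eta},\qquad \Pr(\xi\ge t)\le2e^{-t/4},\qquad \mathbb E\log\xi\ge-2.$$
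If all $w_j\le1/3$, then $\mathbb E\xi^{-1}\le3$.

To see this, note that $\mathbb E\varphi(\xi)$ is convex in $w$ for convex $\varphi$. It is therefore at most $\mathbb E\varphi(g_1^2)$ in general, and at most $\mathbb E\varphi(\chi_3^2/3)$ when all $w_j\le1/3$. Take $\varphi(x)=e^{-x/(2\eta)}$, $e^{x/4}$, $-\log x$ and $1/x$.

**(F2)** [14, Theorem 10.5] Let $P$ project onto the span of $2k$ independent $N(0,\Sigma)$ vectors, where $k\ge2$. Then $\mathbb E\|(I-P)\Sigma^{1/2}\|_F\le\sqrt{3\tau_k}$. (If $2k>d$, the left side is zero.)

**(F3)** [15] Let $\hat\Gamma$ be the empirical second moment of $s$ independent $N(0,\Gamma)$ vectors, where $\|\Gamma\|\le1$. For $t\ge1$ and $s\ge C(\operatorname{tr}\Gamma+t)$, we have $\|\hat\Gamma-\Gamma\|\le1/2$ with probability at least $1-e^{-t}$.

For positive definite $A$, write $\|v\|_A^2=v^\top Av$. Write $A\asymp A'$ if $cA\preceq A'\preceq CA$. We use the affine-invariant metric

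$$D(A,A')=\|\log(A^{-1/2}A'A^{-1/2})\|_F.$$

Finally, $\operatorname{Lap}(b)$ denotes a fresh Laplace variable of scale $b$.

## 3. Proof of Theorem 1

It suffices to construct an $(O(\varepsilon),O(\delta))$-private estimator and then rescale $\varepsilon$ and $\delta$. Set

$$N=\lfloor n/5\rfloor,\qquad q=\varepsilon/L^2,\qquad k=\lfloor qN/C_0\rfloor,\qquad \zeta=1/(nd),$$

where $C_0$ is a large absolute constant. By the hypothesis on $n$, we may assume that $L$ exceeds any fixed constant and that $k\ge2L$.

### 3.1 Averaged block projectors

Fix $T>0$ and arbitrary vectors $y_1,\dots,y_N\in\mathbb R^d$. Pad $y_i$ to $(y_i,\sqrt T e_i)\in\mathbb R^{d+N}$. For $B\subseteq[N]$, let $P_B$ project onto the span of the padded vectors indexed by $B$. By the Woodbury identity, the upper-left $d\times d$ corner of $I-P_B$ is $(I+T^{-1}\sum_{i\in B}y_iy_i^\top)^{-1}$. Define

$$Q_B=\Big(I+T^{-1}\sum_{i\in B}y_iy_i^\top\Big)^{-1}+\zeta I.$$

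Let $B$ contain each index independently with probability $q$, and put

$$M=\mathbb E_BQ_B,\qquad \Phi=\mathbb E_B\|M^{-1/2}Q_BM^{-1/2}\|.$$

Let $h$ be the sum of the $\min(2k,d)$ largest eigenvalues of $M^{-1/2}$.

**Lemma 4.** Let primes denote these quantities after one $y_i$ is replaced arbitrarily. Then
$$|\log(\Phi/\Phi')|\le4q,\qquad|\log(h/h')|\le q,$$
and for every $a\ge0$,
$$D(M+aM^{1/2},\,M'+aM'^{1/2})\le8q\min(\Phi,\Phi').$$

*Proof.* Let the subscript $0$ refer to the dataset with $y_i$ deleted. For $B\not\ni i$, the matrix $Q_B-Q_{B\cup\{i\}}$ is positive semidefinite, has rank at most one, and is dominated by $Q_B$. Averaging over blocks that avoid $i$,

$$M_0-M=q\,\mathbb E(Q_B-Q_{B\cup\{i\}}),\qquad\text{so}\qquad(1-q)M_0\preceq M\preceq M_0.\tag{3}$$

Hence $h_0\le h\le(1-q)^{-1/2}h_0$.

The quantity $\|A^{-1/2}QA^{-1/2}\|=\min\{t:Q\preceq tA\}$ increases with $Q$ and decreases with $A$. For fixed $A$, inserting $y_i$ therefore multiplies its block average by a factor in $[1-q,1]$. Together with (3), this gives $(1-q)\Phi_0\le\Phi\le\Phi_0/(1-q)$. The same bounds hold for $h'$ and $\Phi'$, which proves the first two claims.

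The trace of a rank-one positive semidefinite matrix equals its norm. So (3) gives $\operatorname{tr}(M_0^{-1}(M_0-M))\le q\Phi_0$. The eigenvalues of $M_0^{-1}(M_0-M)$ lie in $[0,q]$, and therefore

$$\log\det M_0-\log\det M\le2q\Phi_0.$$

The function $f(x)=x+a\sqrt x$ is operator monotone, so $f(M)\preceq f(M_0)$. Bounding the $\ell_2$ norm of the log-eigenvalues by their $\ell_1$ norm gives

$$D(f(M),f(M_0))\le\log\det f(M_0)-\log\det f(M)\le\log\det M_0-\log\det M.$$

The last step compares ordered eigenvalues and uses that $f(x)/x$ is nonincreasing. The triangle inequality and $\Phi_0\le2\min(\Phi,\Phi')$ finish the proof. ∎

### 3.2 Private averaging in a data-dependent norm

The procedure $\operatorname{Avg}(z;A)$ takes points $z_1,\dots,z_m$, where $1/q\le m\le n$, and a positive definite matrix $A$. Let

$$p=\lceil\log_2(m+1)\rceil\le2L,\qquad\psi(u)=\min\{1,(u^p-1)_+/m\}.$$

Then $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. Define outlier scores

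$$o_i=\min\Big\{1,\frac4m\sum_j\psi(\|z_i-z_j\|_A)\Big\},\qquad\Delta=\sum_io_i.$$

The procedure fails if $\Delta=m$ or if $\Delta+\operatorname{Lap}(1/\varepsilon)>L/\varepsilon$. Otherwise it outputs a sample from $N(\theta,\sigma^2A^{-1})$, where

$$\theta=\frac{\sum_i(1-o_i)z_i}{m-\Delta},\qquad\sigma=\frac{\sqrt L}{\varepsilon m}.$$

If all pairwise $A$-distances are at most $1$, then $\theta$ is the sample mean and the failure probability is at most $e^{-L}$.

**Lemma 5.** We have $\operatorname{Avg}(z;A)\approx_{O(\varepsilon),O(\delta)}\operatorname{Avg}(z';A')$ in each of the following cases:

1. $A=A'$, and $z,z'$ differ in one point;
2. $z=z'$, and $D(A,A')=O(q)$.

*Proof.* If $\min(\Delta,\Delta')\ge2L/\varepsilon$, both runs fail with probability at least $1-\delta$, and we are done. Assume otherwise.

*The scores.* In case 1, the changed point's score moves by at most $1$ and every other score by at most $4/m$. So $\sum_i|o_i-o_i'|\le5$.

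In case 2, distances change by a factor $e^{O(q)}$. The number $m\psi(u)+1$ is $u^p$ clipped to $[1,m+1]$, so it changes by a factor at most $1+\eta$, where $\eta=O(pq)=O(\varepsilon/L)$. Hence
$$|o_i-o_i'|\le\eta\big(\min(o_i,o_i')+4/m\big),\qquad\sum_i|o_i-o_i'|\le\eta(2L/\varepsilon+4)=O(1).$$

In both cases the two tests are $O(\varepsilon)$-indistinguishable, and $\Delta,\Delta'\le m/2$.

*The means.* A point with score below $1$ is within distance $2$ of more than $3m/4$ points in its own run. Any two such points, from either run, thus have a common unchanged point nearby, so their $A$-distance is $O(1)$.

The weighted point sets defining $\theta$ and $\theta'$ therefore lie in one set of $A$-diameter $O(1)$. Each has mass at least $m/2$, and they differ by total mass $O(1)$. Hence $\|\theta-\theta'\|_A=O(1/m)$.

*The Gaussians.* After an affine change of variables, the two output laws are $N(0,I)$ and $N(v,(I+E)^{-1})$, with $\|E\|_F=O(q)$ and $\|v\|=O(\varepsilon/\sqrt L)$. Their log-likelihood ratio at $g$ is

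$$\tfrac12(g^\top Eg-\operatorname{tr}E)-v^\top(I+E)g+\tfrac12\big(v^\top(I+E)v+\operatorname{tr}E-\log\det(I+E)\big).$$

For $g\sim N(0,I)$, the Hanson–Wright inequality and the Gaussian tail bound show that this is $O(qL+\varepsilon)=O(\varepsilon)$ with probability $1-O(e^{-L})$. The same holds with the laws exchanged. Composition with the test proves the lemma. ∎

### 3.3 The estimator

Call the first $N$ samples $z_1,\dots,z_N$. Pair up the next $4N$ samples and divide each difference by $\sqrt2$. This gives vectors $y_1,\dots,y_N$ and $\tilde y_1,\dots,\tilde y_N$, which on Gaussian data are independent $N(0,\Sigma)$.

The absolute constants $C_1,C_2,C_3$ are fixed in Section 3.5. If any step fails, the estimator outputs $0$.

1. **Scale.** Split the $\tilde y_i$ into $m=\lfloor N/(2k+1)\rfloor\ge1/q$ groups of size $2k+1$. In each group, let $P$ project onto the span of the first $2k$ vectors and let $y$ be the last vector. Compute
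$$v=\|(I-P)y\|^2+\|y\|^2/d.$$
Run the one-dimensional $\operatorname{Avg}$ on the numbers $\log v$, with $A=(C_1L)^{-2}$ and with $\log0$ read as $0$. Call the output $t$ and set $T=e^{t+C_1}$.

2. **Shape.** Compute $M,\Phi,h$ from $T$ and $y_1,\dots,y_N$.

3. **Test.** Fail if $\log\Phi+\operatorname{Lap}(1/L)>C_2$. Set $\tilde h=h\,e^{\operatorname{Lap}(1/L)}$.

4. **Mean.** Output $\operatorname{Avg}(z;A)$, where
$$A=\frac{M+(k/\tilde h)M^{1/2}}{C_3LT}.$$

### 3.4 Privacy

Fix two neighboring datasets.

If the changed sample affects some $\tilde y_i$, it affects at most one value $v$. Step 1 is private by case 1 of Lemma 5, and the rest is post-processing.

If the changed sample is some $z_i$, condition on $A$ and use case 1 again.

If it affects some $y_i$, condition on $T$. When $\min(\Phi,\Phi')>e^{C_2+1}$, both runs fail with probability at least $1-\delta$. Otherwise Lemma 4 shows that the outputs of step 3 are $O(\varepsilon)$-indistinguishable. It also gives $D(A,A')=O(q)$ for each common value of $\tilde h$. Case 2 of Lemma 5 and composition finish the proof.

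### 3.5 Accuracy

**Scale.** Since $\|y\|^2/d\le v\le2\|y\|^2$, fact (F1) gives
$$\Pr\big(|\log(v/\tau_0)|>\log(2d)+s\big)\le4e^{-s/2}.$$
So $\operatorname{Var}(\log v)=O(L^2)$. For large $C_1$, all outlier scores in step 1 vanish with high probability.

The sample mean of the $\log v$ has standard deviation $O(L/\sqrt m)=O(1)$. The added noise has standard deviation $C_1L^{3/2}/(\varepsilon m)\le C_1/\sqrt L\le1$. Thus $|t-\mathbb E\log v|\le C$ with probability at least $0.99$.

Given $P$, the variable $v$ is a nonnegative Gaussian quadratic form with mean
$$\|(I-P)\Sigma^{1/2}\|_F^2+\tau_0/d\ \ge\ \tau_{2k}+\tau_0/d.$$
By (F1), $\mathbb E\log v\ge\log(\tau_{2k}+\tau_0/d)-2$. By Jensen's inequality and (F2), $\mathbb E\log v\le2\log(\sqrt{3\tau_k}+\sqrt{\tau_0/d})$. For large $C_1$, we conclude that with probability at least $0.99$,

$$\tau_{2k}+\tau_0/d\le T\le C(\tau_k+\tau_0/d).\tag{4}$$

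Condition on such a $T$.

**Shape.** Put
$$\gamma=T/k,\qquad W=(I+\Sigma/\gamma)^{-1},\qquad\Gamma=\Sigma(\Sigma+\gamma I)^{-1}.$$
By (4),
$$\operatorname{tr}\Gamma\le2k+\tau_{2k}/\gamma\le3k,\qquad W\succeq(1+kd)^{-1}I\succeq\zeta I.$$

Call a block $B$ *good* if $C_0k/2\le|B|\le4C_0k$ and its empirical second moment $\hat\Sigma_B$ satisfies
$$\tfrac12(\Sigma+\gamma I)\preceq\hat\Sigma_B+\gamma I\preceq\tfrac32(\Sigma+\gamma I).$$
Since $T^{-1}\sum_{i\in B}y_iy_i^\top=(|B|/k)\hat\Sigma_B/\gamma$, every good block has $Q_B\asymp W$.

Apply the Chernoff bound to $|B|$, and apply (F3) to the vectors $(\Sigma+\gamma I)^{-1/2}y_i$. Over the data and the block together, $B$ is bad with probability at most $3e^{-k}$. By Markov's inequality, with probability at least $0.99$ over the data,
$$\Pr\nolimits_B(B\text{ is bad})\le300e^{-k}\le\zeta.$$

Every block satisfies $\zeta I\preceq Q_B\preceq2I$. Bad blocks therefore contribute at most $2\zeta I\preceq2W$ to $M$, and at most $2$ to $\Phi$. Hence

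$$M\asymp W,\qquad\Phi=O(1).$$

For large $C_2$, step 3 now passes with high probability, and
$$\tilde h\asymp h_*:=\sum_{j\le\min(2k,d)}\sqrt{1+\lambda_j/\gamma}.$$

**Mean.** The square root is operator monotone, so

$$C_3L\,A\asymp A_*:=\frac WT+\frac{W^{1/2}}{\gamma h_*}.$$

We have $\operatorname{tr}(\Sigma W)=\gamma\operatorname{tr}\Gamma\le3T$. We also have
$$\operatorname{tr}(\Sigma W^{1/2})\le\gamma h_*+\tau_{2k}\le2\gamma h_*,$$
because either $\tau_{2k}=0$, or $h_*\ge2k$ and $\tau_{2k}\le k\gamma$. Thus $\operatorname{tr}(\Sigma A_*)\le5$.

The $z_i$ are independent of $A$. For large $C_3$, fact (F1) and a union bound give $\|z_i-z_j\|_A\le1$ for all pairs, with probability at least $0.99$. Unless the test inside $\operatorname{Avg}$ fails, the output is then the sample mean plus noise whose mean square norm is

$$\sigma^2\operatorname{tr}A^{-1}\le\frac{CL^2}{\varepsilon^2n^2}\operatorname{tr}A_*^{-1}.$$

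The eigenvalue of $A_*^{-1}$ belonging to $\lambda_j$ is at most $2T$ if $\lambda_j\le\gamma$, and at most $h_*\sqrt{2\gamma\lambda_j}$ otherwise. Moreover,
$$\sqrt\gamma\,h_*\le S+\min(2k,d)\sqrt\gamma\le S+\sqrt{2dT}.$$
Using (4) and $\tau_0\le S^2$, we obtain
$$\operatorname{tr}A_*^{-1}\le C(S^2+dT)\le C(S^2+d\,\tau_k).$$

The sample mean has mean square error $\tau_0/N$. Markov's inequality gives the bound of Theorem 1, and the failure probabilities sum to less than $0.1$.

### 3.6 Running time

We count arithmetic operations and eigendecompositions. Replace the expectations defining $M$ and $\Phi$ by averages over independently sampled blocks.

The entries of $Q_B$ are bounded by $2$, and $M\succeq\zeta I$. The variable defining $\Phi$ is bounded by $2/\zeta$ and has mean at least $1$. Let $\eta=q/\sqrt d$. By Hoeffding's inequality, $\operatorname{poly}(n,d)$ blocks ensure, for any fixed data and $T$, that with probability at least $1-e^{-L}$,
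$$e^{-\eta}M\preceq\hat M\preceq e^\eta M,\qquad|\log(\hat\Phi/\Phi)|\le2\eta.$$

On this event $\log h$ changes by at most $q$. For fixed $\tilde h$, the matrix $A$ moves by at most $\eta\sqrt d=q$ in the metric $D$.

In the third case of Section 3.4, condition on blocks for which this event holds for both neighbors. This adds $O(\delta)$ to the privacy parameter and changes only constants. The other two cases are unaffected, and the accuracy proof changes only in constants. Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

Fix a private estimator $\mathcal M$ that has error at most $\alpha$, with probability at least $2/3$, for all means and all covariances with spectrum $\lambda$. We may increase $\delta$ to its stated upper limit.

### 4.1 Symmetrization

Let $U$ be a Haar orthogonal matrix and let $\xi\sim N(0,R^2I)$. For a dataset $X$ with sample mean $\bar x$, define

$$\widetilde{\mathcal M}(X)=\bar x+U^\top\mathcal M\big(U(X-\bar x+\xi)\big)-\xi,$$

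where maps act on each sample. The output law of $\widetilde{\mathcal M}$ commutes with all Euclidean isometries.

Substituting $\xi$ for $\xi-\bar x$ shows that this law is within total variation $\|\bar x\|/R$ of the law of $U^\top\mathcal M(U(X+\xi))-\xi$. The latter estimator has the same privacy and accuracy as $\mathcal M$. We take $R=4\sqrt{\tau_0}/\delta$.

Let $\Lambda=\operatorname{diag}(\lambda)$ and $x_i=\Lambda^{1/2}g_i$, where $g=(g_1,\dots,g_n)$ consists of independent standard Gaussian vectors. Let $Z=\widetilde{\mathcal M}(X)$. Let $Z^{(i)}$ be the output when $x_i$ is replaced by a copy of $x_{i+1}$, with cyclic indices.

For each of these datasets, the expected total variation error above is at most $\delta/4$. We therefore have the following properties.

- **(P1)** $Z-\bar x$ is independent of $\sum_ig_i$, and $Z^{(i)}$ is independent of $g_i$.
- **(P2)** $\Pr(\|Z\|\le\alpha)\ge0.66$.
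- **(P3)** $(g,Z)\approx_{\varepsilon,2\delta}(g,Z^{(i)})$ for every $i$.

Anderson's inequality and (P1) give $\Pr(\|\bar x\|\le\alpha)\ge0.66$. By (F1),

$$\alpha\ge c\sqrt{\tau_0/n}.\tag{5}$$

### 4.2 Tracing

Let $[a]_b$ denote $a$ clipped to $[-b,b]$. If $a\approx_{\varepsilon,2\delta}a'$, integrating the positive and negative tails gives

$$\mathbb E[a]_b\le\mathbb E[a']_b+2\varepsilon\,\mathbb E|a'|+4b\delta.\tag{6}$$

**Lemma 6.** Suppose $a_i\approx_{\varepsilon,2\delta}a_i'$ for $i\le n$, where each $a_i'$ is symmetric and $\mathbb Ea_i'^2\le s^2$, with $s>0$. Then there is an event $G$ such that
$$\Pr(G^c)\le5\varepsilon^2/n,\qquad\mathbb E\Big[\mathbf 1_G\sum_ia_i\Big]\le11\varepsilon ns.$$
Moreover, $\sum_ia_i^2\le Cns^2$ with probability at least $0.99$.

*Proof.* Take $b=ns/\varepsilon$ and $G=\{\max_i|a_i|\le b\}$. Chebyshev's inequality gives $\Pr(|a_i|>b)\le5(\varepsilon/n)^2$, which bounds $\Pr(G^c)$.

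By (6) and symmetry, $\mathbb E[a_i]_b\le6\varepsilon s$. Hence
$$\mathbb E\Big[\mathbf 1_G\sum_ia_i\Big]\le6\varepsilon ns+nb\Pr(G^c)\le11\varepsilon ns.$$

Finally, $\Pr(\sum_ia_i^2\ge u)\le\sum_i\mathbb E\min(a_i^2/u,1)\le ens^2/u+2n\delta$. Take $u=Cns^2$. ∎

**Lemma 7.** Let $\Omega$ be a nonnegative diagonal matrix. If $\Pr(\|\Omega Z\|\le r)\ge1/2$ for some $r>0$, then
$$\operatorname{tr}(\Omega\Lambda^{1/2})\le C\varepsilon nr.$$

*Proof.* Let $\pi$ be the nearest-point projection onto the centered ball of radius $r$. Put
$$a_i=\langle\pi(\Omega Z),g_i\rangle,\qquad a_i'=\langle\pi(\Omega Z^{(i)}),g_i\rangle.$$
By (P1) and (P3), Lemma 6 applies with $s=r$.

Write $H=\Omega\Lambda^{1/2}$ and $w=n^{-1/2}\sum_ig_i$. Condition on $Z-\bar x$. Then $w$ is standard Gaussian and $\sum_ia_i=\langle F(w),w\rangle$, where
$$F(w)=\sqrt n\,\pi\big(\Omega(Z-\bar x)+Hw/\sqrt n\big).$$

Almost everywhere $\nabla F=JH$, where $J$ is symmetric, $0\preceq J\preceq I$, and $J=I$ inside the ball. Gaussian integration by parts gives
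$$\mathbb E\sum_ia_i=\mathbb E\operatorname{tr}(JH)\ge\tfrac12\operatorname{tr}H.$$
It also gives the standard identity
$$\mathbb E\big(\langle F,w\rangle-\operatorname{div}F\big)^2=\mathbb E\|F\|^2+\mathbb E\operatorname{tr}\big((\nabla F)^2\big).$$
The right side is at most $nr^2+(\operatorname{tr}H)^2$, and $0\le\operatorname{div}F\le\operatorname{tr}H$. So $\sum_ia_i$ has $L^2$ norm at most $\sqrt n\,r+2\operatorname{tr}H$.

Lemma 6 and Cauchy–Schwarz on $G^c$ now yield
$$\tfrac12\operatorname{tr}H\le11\varepsilon nr+\sqrt{5\varepsilon^2/n}\,\big(\sqrt n\,r+2\operatorname{tr}H\big).$$
Since $n\ge C$, the lemma follows. ∎

Taking $\Omega=I$ gives

$$\alpha\ge cS/(\varepsilon n).\tag{7}$$

### 4.3 Every spectrum: part (a)

It remains to show $\alpha\ge c\sqrt{d\,\tau_n}/(\varepsilon n)$. If $d<2n$, this follows from (2) and (7). So assume $d\ge2n$ and $\tau_n>0$. The samples are then almost surely affinely independent.

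Let $\mathcal H$ be their affine hull, and let $\mathcal H_i$ be the affine hull of all samples except $x_i$. Write $x_i=p_i+h_iu_i$, where $p_i$ is the nearest point of $\mathcal H_i$, $h_i>0$ and $\|u_i\|=1$. Define
$$b_i(z)=\langle z-p_i,u_i\rangle/h_i.$$
These are the barycentric coordinates of the projection of $z$ onto $\mathcal H$. In particular, $\sum_ib_i(z)=1$ for every $z\in\mathbb R^d$.

Let $\rho=\alpha+10\sqrt{\tau_0/n}$. By (5), $\rho\le C\alpha$. Since $\bar x\in\mathcal H$, the event
$$\mathcal E=\{\|Z\|\le\alpha,\ \operatorname{dist}(Z,\mathcal H)\le\rho\}$$
has probability at least $0.65$. Put
$$a_i=b_i(Z)\,\mathbf 1\{\operatorname{dist}(Z,\mathcal H)\le\rho\},$$
and define $a_i'$ by the same formula with $Z^{(i)}$ in place of $Z$. By (P3), $a_i\approx_{\varepsilon,2\delta}a_i'$.

**The law of $a_i'$.** Condition on $X$. The dataset producing $Z^{(i)}$ lies in $\mathcal H_i$, so the law of $Z^{(i)}$ is invariant under all isometries that fix $\mathcal H_i$ pointwise. Its displacement $w$ from $\mathcal H_i$ is therefore spherically symmetric in a space of dimension $d-n+2$. We have
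$$b_i(Z^{(i)})=\langle w,u_i\rangle/h_i,\qquad\operatorname{dist}(Z^{(i)},\mathcal H)=\|w-\langle w,u_i\rangle u_i\|.$$

Thus $a_i'$ is symmetric. When $w\ne0$, the squared ratio of $\langle w,u_i\rangle$ to this distance is a ratio of independent chi-square variables. Hence
$$\mathbb E[a_i'^2\mid X]\le\frac{\rho^2}{h_i^2}\,\mathbb E\frac{\chi_1^2}{\chi^2_{d-n+1}}=\frac{\rho^2}{h_i^2(d-n-1)}.$$

**The heights $h_i$.** Condition on the samples other than $x_i$. Let $\Pi$ project onto the normal space of $\mathcal H_i$, so that $h_i=\|\Pi(x_i-x_{i+1})\|$.

By Anderson's inequality, $h_i^2$ stochastically dominates $\|\Pi x_i\|^2$. The projector $\Pi$ has corank $n-2$. By eigenvalue interlacing, $\|\Pi x_i\|^2$ in turn dominates a sum of independent $\chi_1^2$ variables with weights $\lambda_{n-1},\lambda_n,\dots,\lambda_d$.

Lower the first two weights to $\lambda_{n+1}$. The total weight is still at least $\tau_n$, and no weight exceeds a third of the total. Fact (F1) gives $\mathbb Eh_i^{-2}\le3/\tau_n$.

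**Conclusion.** Lemma 6 applies with

$$s^2=\frac{12\rho^2}{d\,\tau_n}.\tag{8}$$

Since $\sum_ia_i\ge\mathbf 1_{\mathcal E}$, it gives $0.65-5\varepsilon^2/n\le11\varepsilon ns$. Hence $\alpha\ge c\sqrt{d\,\tau_n}/(\varepsilon n)$. With (5) and (7), this proves part (a). ∎

### 4.4 Regular spectra: part (b)

Let $n'=\min(4n,d)$. If $n'<2K$, then $K>n$ or $d<2K$, and the claim follows from part (a) and (2). We may thus assume $n'\ge2K$ and $\lambda_{K+1}>0$. Regularity then gives $\lambda_{n'}>0$.

Choose $u\ge0$ with $2^{u+1}K\le n'<2^{u+2}K$. Partition the integers in $(K,n']$ into the intervals
$$J_\ell=(2^\ell K,2^{\ell+1}K]\quad(0\le\ell<u),\qquad J_u=(2^uK,n'].$$
Let $e_\ell=\|Z_{J_\ell}\|^2/|J_\ell|$ be the squared error per coordinate on $J_\ell$. By (P1), these numbers are almost surely positive.

**Step 1. With probability at least $0.9$, all the $e_\ell$ are within a factor $2$ of each other.**

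Fix adjacent intervals $J=J_\ell$ and $J'=J_{\ell+1}$. Put $\nu=|J|+|J'|$ and $t_0=|J|/\nu\in[1/7,1/3]$. For $j\in J$ and $l\in J'$, define
$$r(z)=\|z_{J\cup J'}\|^2,\qquad t(z)=\frac{\|z_J\|^2}{r(z)},\qquad F_{jl}(z)=\frac{z_jz_l\,(t(z)-t_0)}{r(z)},$$
with $F_{jl}=0$ when $r=0$. Note that $\sum_{j,l}F_{jl}^2\le1$.

Let $\partial_{jl}=z_j\partial_l-z_l\partial_j$ be the generator of rotations in the $(j,l)$ plane. Then $\partial_{jl}r=0$ and $\partial_{jl}t=-2z_jz_l/r$. Therefore

$$\sum_{j,l}\partial_{jl}F_{jl}=\sum_{j,l}\left(\frac{(z_j^2-z_l^2)(t-t_0)}{r}-\frac{2z_j^2z_l^2}{r^2}\right)=\nu(t-t_0)^2-2t(1-t).\tag{9}$$

Rotating the output has the same effect in law as rotating the data. Differentiate this identity at angle zero, applying the derivative on the data side to the Gaussian density of coordinates $j$ and $l$. This is legitimate because $F_{jl}$ and $\partial_{jl}F_{jl}$ are bounded. We obtain

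$$\mathbb E\,\partial_{jl}F_{jl}(Z)=\sum_{i=1}^n\mathbb E\big[c_{jl}F_{jl}(Z)g_{ij}g_{il}\big],\qquad c_{jl}=\frac{\lambda_j-\lambda_l}{\sqrt{\lambda_j\lambda_l}}.\tag{10}$$

Since $l\le8j$, regularity gives $0\le c_{jl}\le\kappa^{3/2}$.

Let $Y_i=\sum_{j,l}c_{jl}F_{jl}(Z)g_{ij}g_{il}$, and define $Y_i'$ with $Z^{(i)}$ in place of $Z$. By (P1), $\mathbb EY_i'=0$ and $\mathbb EY_i'^2\le\kappa^3$. By Cauchy–Schwarz, $\mathbb EY_i^2\le\kappa^3\nu^2$.

Apply (6) with $b=\kappa^{3/2}\nu/\sqrt\delta$, and use $|y-[y]_b|\le y^2/b$. This gives
$$\mathbb EY_i\le\kappa^{3/2}(2\varepsilon+6\nu\sqrt\delta).$$
Together with (9) and (10), it follows that
$$\mathbb E(t(Z)-t_0)^2\le C\kappa^{3/2}\big(\varepsilon n/\nu+n\sqrt\delta\big).$$

There are at most $\log_2(4/\varepsilon)$ adjacent pairs, and the $\ell$th has $\nu\ge2^\ell K$. Summing over the pairs,
$$\mathbb E\sum_{\text{pairs}}|t-t_0|\le C\kappa^{3/4}\Big(\sqrt{\varepsilon n/K}+\log_2(4/\varepsilon)\,(n\sqrt\delta)^{1/2}\Big)\le\frac1{200}.$$
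The last inequality holds for large $C_\kappa$ and small $c_\kappa$, because $\sqrt\varepsilon\log_2(4/\varepsilon)$ is bounded.

With probability at least $0.9$, the sum is thus at most $1/20$. The function $\operatorname{logit}t=\log(t/(1-t))$ is $12$-Lipschitz within distance $1/20$ of $[1/7,1/3]$, and
$$\operatorname{logit}t-\operatorname{logit}t_0=\log(e_\ell/e_{\ell+1}).$$
So any two of the $e_\ell$ have ratio at most $\exp(0.6)<2$.

**Step 2. With probability at least $0.62$, we have $e_u\le C\kappa^2\alpha^2/d$.**

If $n'=d$, this follows from (P2) and $|J_u|\ge d/2$.

Otherwise $d>4n$, $J_u\subset(n,4n]$ and $|J_u|\ge2n$. In the notation of Section 4.3, write
$$Z=\sum_ib_i(Z)x_i+w,$$
where $w$ is normal to $\mathcal H$. On $\mathcal E$ we have $b_i(Z)=a_i$ and $\|w\|\le\rho$. Each of the following bounds holds with probability at least $0.99$.

- By Lemma 6 and (8), $\sum_ia_i^2\le Cn\rho^2/(d\,\tau_n)$.
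- The data matrix restricted to the coordinates in $J_u$ has squared operator norm at most $Cn\max_{j\in J_u}\lambda_j\le C\kappa^2\tau_n$. This uses the usual norm bound for a Gaussian matrix, and regularity.
- Given $X$, the vector $w$ is spherically symmetric in dimension $d-n+1$. Markov's inequality gives $\|w_{J_u}\|^2\mathbf 1\{\|w\|\le\rho\}\le Cn\rho^2/d$.

On the intersection of these events with $\mathcal E$, we have $\|Z_{J_u}\|^2\le C\kappa^2n\rho^2/d$. Since $\rho\le C\alpha$, Step 2 follows.

**Step 3. Conclusion.**

Put $\tau=\tau_K-\tau_{n'}$. The eigenvalues within one interval differ by a factor at most $\kappa^2$. By Steps 1 and 2, with probability at least $1/2$,
$$\sum_{K<j\le n'}\lambda_jZ_j^2\le\kappa^2\tau\max_\ell e_\ell\le C\kappa^4\tau\alpha^2/d.$$

Apply Lemma 7 with $\Omega_{jj}=\sqrt{\lambda_j}\,\mathbf 1\{K<j\le n'\}$. It gives $\tau\le C\varepsilon n\,\kappa^2\alpha\sqrt{\tau/d}$, that is,
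$$\alpha\ge c\kappa^{-2}\sqrt{d\,\tau}/(\varepsilon n).$$
Finally $\tau_K\le\tau+\tau_n$, and part (a) controls the term $\tau_n$. This proves part (b). ∎

## 5. Proof of Corollary 3

**(i)** The lower bound is contained in Theorem 2(a). For the upper bound, insert the second inequality of (2) into Theorem 1 and use $L/(\varepsilon n)\le C/k$.

**(ii)** The upper bound follows from Theorem 1 and $\tau_k\le\min(V,S_0^2/k)$.

For the lower bound it suffices to obtain each of the three terms separately. Theorem 2(a) gives the first term from the spectrum $(V,0,\dots,0)$, and the second from $\Sigma=(S_0/d)^2I$. Both belong to $\mathcal C$.

For the third term, take $K$ from Theorem 2(b) with $\kappa=16$, and put $r=\max(K,\lceil S_0^2/V\rceil)$. The third term is then of order $S_0\sqrt{d/r}/(\varepsilon n)$. If $d<2r$, it is dominated by the second term. Otherwise, take

$$\sqrt{\lambda_j}=\frac{S_0}{4r}\min\{1,(2r/j)^2\}.$$

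This spectrum is $16$-regular. It has $S\le S_0$ and $\tau_0\le S_0^2/(4r)\le V$, so it belongs to $\mathcal C$. It also has $\tau_K\ge S_0^2/(16r)$. Theorem 2(b) completes the proof. ∎
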